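# Strategic Rents in Many Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal who must make her target the only equilibrium usually pays a *strategic rent*. I determine when this rent is positive if actions are multidimensional and externalities are linear but otherwise arbitrary. With one agent and a non-contractible outsider, it is positive exactly when the move to the target is self-reinforcing and the feedback is either perfectly symmetric or has one self-reinforcing dimension and limited asymmetry. I compute the rent in the first case. In the second, I compute it exactly in two dimensions and within a factor of two in general. With two self-reinforcing dimensions, any asymmetry eliminates the rent. If some direction is also self-undermining, a dominance-solvable contract with three plans generically suffices. With many agents, the rent is zero in almost every game, including almost every supermodular game, once one agent has as many action dimensions as there are agents.

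## 1 Introduction

Most contracts cover several activities at once. A regulator licenses a domestic firm's output in many markets, each shared with a foreign rival. A platform rewards a large creator for several kinds of content, and small creators whom it cannot reach react to all of them. In both cases, the agent's willingness to accept the intended terms depends on what he expects others to do. Terms that work under optimistic expectations can fail under pessimistic ones.

A principal who wants her target to be the only equilibrium may therefore have to leave the agent a *strategic rent*. This rent drives divide-and-conquer pricing in Segal (2003) and the distortions caused by a non-contractible outsider in Li (2025). Li asks which feature of the externality structure makes strategic uncertainty a problem. With scalar actions, the answer is positive feedback between the outside option and the target. I ask whether this answer survives in several dimensions. Which externality structures force a rent? How large is it? Does it persist when the game is perturbed?

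I use Li's contracting game with vector-valued choices. Interactions are linear, as in Cournot and network games, and no sign, rank or symmetry restriction is imposed. A *feedback matrix* records how the agent's expected action changes his own incentives through the outsider's reply.

Theorem 1 gives a necessary and sufficient condition for a positive rent. Positive feedback is necessary but far from sufficient. In addition, either the matrix must be exactly symmetric, or it must have a single self-reinforcing dimension and asymmetry below an explicit threshold. The scalar model satisfies both conditions automatically. With two self-reinforcing dimensions, the rent is a knife-edge phenomenon: any asymmetry, however small, removes it.

Two devices remove the rent. A *bait* is an off-path plan that attracts a pessimistic agent as much as his outside option does, but does not justify his pessimism. A *rotation* is an ellipse of plans on which the agent always wants to move sideways from where he is expected to be. Baits make the game dominance solvable, while rotations only make its Nash equilibrium unique. Theorem 1 also shows that, generically, rationalizability turns a zero rent into a positive one only when every direction is self-reinforcing.

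Theorem 2 turns to Segal's problem with $n$ agents and bilateral contracts. If one agent has $n$ action dimensions, the total rent is zero in almost every game. If the agents' dimensions are of order $n$, the same holds under rationalizability, and there this order cannot be lowered. Strategic complementarity alone therefore does not create rents.

Proposition 1 concludes that, with asymmetric feedback and two self-reinforcing dimensions, robustness does not distort the principal's choice of outcome. Proposition 2 carries the constructions of Theorem 1 to smooth payoffs when the outside option is near the target.

*Outline.* Section 2 describes the model. Section 3 develops the tools and states both theorems. Section 4 treats the choice of target. Section 5 covers smooth payoffs and lists what remains open. Proofs are in the appendices.

**Literature review.** Unique implementation with externalities goes back to Segal (2003) and Winter (2004); Halac (2025) surveys the field. Existing solutions rely on ordered or binary actions (Segal 2003; Bernstein and Winter 2012), on a weighted potential (Chan 2025), or on one-dimensional feedback (Li 2025; Gan and Li 2026). I know of no earlier characterization for an arbitrary matrix of externalities. Claim 2 below is a standard potential argument in the spirit of Monderer and Shapley (1996) and Chan. Claim 3 adapts the sequential pricing of Segal and Li.

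Von Schemde and von Stengel (2008) and Govindan, Laraki and Pahl (2023) make an equilibrium unique by adding inferior replies. They may invent the payoffs of the new strategies, whereas my principal can only price existing actions. Ollár and Penta (2017) weaken strategic externalities through transfers that depend on other players' reports, which bilateral contracts exclude.

I borrow three ideas from mathematics. The contrast between symmetric and asymmetric feedback was suggested by the displaceability of non-Lagrangian submanifolds (Laudenbach and Sikorav 1994; Polterovich 1995). Lemma 1 uses the separation of scales of Fisher and Fuller (1958), and Lemma 2 is a variant of single-input pole placement. I prove the versions I need.

## 2 Model

The agent takes an action $a\in\mathbb R^d$ and has outside option $a_0$. The outsider takes a decision $r\in\mathbb R^k$, on which the principal cannot contract. A *contract* is a compact set $M\subset\mathbb R^d\times\mathbb R$ of plans $(a,t)$ that contains the null plan $(a_0,0)$.

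**Timing and payoffs.** The principal announces $M$ publicly. The agent then selects a plan while the outsider selects $r$. The principal, the agent and the outsider receive $u_P(a,r)+t$, $u_A(a,r)-t$ and $u_O(a,r)$.

**Equilibrium and robust solution.** A contract *implements* a target $a^*$ if it has exactly one Nash equilibrium, mixed strategies included, and the agent chooses a plan $(a^*,t^*)$ in it with probability one. It implements $a^*$ *rationalizably* if $(a^*,t^*)$ is the only plan that survives the iterated deletion of never-best replies.

Let $r^*$ be the outsider's best reply to $a^*$. A principal who could select the equilibrium would charge $\bar t=u_A(a^*,r^*)-u_A(a_0,r^*)$.

**Definition 1.** The *Nash rent* $\rho_N$ is the infimum of $\bar t-t^*$ over contracts that implement $a^*$. The *rationalizable rent* $\rho_R$ is the infimum over contracts that implement $a^*$ rationalizably.

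The Nash rent is the one studied by Segal and Li. Equilibria exist and their supports survive deletion, so $0\le\rho_N\le\rho_R$.

### 2.1 Assumptions

Until Section 5, I maintain one assumption.

**Assumption 1** (Linear externalities). For continuous $f,g,h$, a vector $c$, matrices $B,C$, and a symmetric positive definite $D$,
$$u_A(a,r)=f(a)+a^\top Br+g(r),\qquad u_O(a,r)=r^\top(c+Ca)-\tfrac12r^\top Dr+h(a).$$

The outsider's best reply to a strategy with mean action $\bar a$ is $r(\bar a)=D^{-1}(c+C\bar a)$. The *feedback matrix* is $F=BD^{-1}C$, and every $d\times d$ matrix arises in this way. Its symmetric and skew parts are
$$S=\tfrac12(F+F^\top),\qquad J=\tfrac12(F-F^\top).$$
I write $F(x,y)=x^\top Fy$, and similarly for other matrices. I also write $S(x)=S(x,x)=F(x,x)$ and $s^+=\max\{s,0\}$.

A direction $x$ is *self-reinforcing* if $S(x)>0$ and *self-undermining* if $S(x)<0$. Let $p$ be the number of positive eigenvalues of $S$, that is, the number of self-reinforcing dimensions.

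### 2.2 Applications

**Multi-market competition.** A licensed domestic firm sells quantities $a$ at prices $\bar p-\Lambda_Aa-\Gamma r$. A foreign firm sells $r$ at prices $\bar p'-\Gamma'a-\Lambda r$. With constant marginal costs, $F=\Gamma(\Lambda+\Lambda^\top)^{-1}\Gamma'$. Slutsky symmetry, $\Gamma'=\Gamma^\top$, makes $F$ symmetric. Other demand systems generally do not.

**Platform content.** A large creator produces $d$ kinds of content. Small creators imitate some kinds and are crowded out by others, and their output in turn helps or hurts each kind. Then $S$ can have eigenvalues of both signs, and $F$ need not be symmetric.

## 3 Optimal Implementation

### 3.1 A Geometric Approach to Strategic Rents

Fix the target plan $(a^*,t^*)$. Describe any plan $(a,t)$ by its *displacement* $x=a-a^*$ and its *surcharge*
$$\tau=[u_A(a^*,r^*)-t^*]-[u_A(a,r^*)-t].$$
If the outsider replies to a strategy with mean displacement $\mu$, this plan gives the agent
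$$F(x,\mu)-\tau\tag{1}$$
more than the target plan does. The target plan becomes $(0,0)$. The null plan becomes $(z,\tau_0)$, where $z=a_0-a^*$ and $\tau_0=\bar t-t^*$ is the rent.

Conversely, every compact set $N$ containing $(0,0)$ and $(z,\tau_0)$ comes from a contract. I call such a set a *menu* and write $\hat N$ for its convex hull. The principal minimizes $\tau_0$.

A point $(x,\tau)\in\hat N$ is the mean of an equilibrium strategy if and only if it maximizes $F(x',x)-\tau'$ over $(x',\tau')\in\hat N$. In particular, all surcharges are nonnegative when the target is an equilibrium. The rounds of deletion are $X_0=N,X_1,X_2,\dots$, where $X_{j+1}$ contains the plans in $N$ that maximize (1) for some $\mu$ in the convex hull of the displacements in $X_j$. These sets are nonempty, compact and decreasing.

The first two claims give lower bounds.

**Claim 1** (Cuts). *Suppose $N$ implements the target. Let $\ell$ be linear, let $\lambda>0$, and let $(y,\sigma)\in\hat N$ satisfy $\ell(y)\ge\lambda$. Then some $(x,\tau)\in\hat N$ satisfies $\ell(x)=\lambda$ and*
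$$\sigma\ge\tau+F(y-x,x).$$

Thus every hyperplane between a plan and the target contains a lottery that the agent weakly prefers to that plan when the lottery itself is expected.

**Claim 2** (Potential). *If $J=0$, then $\rho_N\ge S(z)/2$.*

The next two claims construct contracts.

**Claim 3** (Chains). *For any points $0=x_0,x_1,\dots,x_m=z$,*
$$\rho_R\le\sum_{j=1}^m\max_{0\le l\le j}F(x_j-x_{j-1},x_l).$$
*The bound is approached by menus with one plan for each point.*

The chain need not stay between the outside option and the target. Consider the strategic complements
$$F(x,\mu)=(x_1+2x_2)(2\mu_1+\mu_2),\qquad z=(-1,-1).$$
Fine chains along the segment from $0$ to $z$ cost about $9/2$. Now offer the bait $b=(1,-2)$ at surcharge $\varepsilon$ and the null plan at $2\varepsilon$. Both have $x_1+2x_2=-3$, so the bait strictly dominates the null plan. Since $2b_1+b_2=0$, expecting the bait does not change the agent's incentives. Once the null plan is deleted, the target is therefore strictly best. The rent is $2\varepsilon$.

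**Claim 4** (Rotation). *If $S(z)>0$, $p\ge2$ and $J\ne0$, then $\rho_N=0$.*

The principal offers an elliptical disk of plans, at almost no surcharge, in a plane where $S$ is positive definite and $J$ is nonzero. If the agent is expected at any point other than the center, he gains by moving along the ellipse through that point. Only the sign of this gain matters, so the size of the asymmetry is irrelevant.

A rotation does not stop best replies from cycling. The last claim shows that when every direction is self-reinforcing, no other free contract does better.

**Claim 5.** *If $S$ is positive definite, there is $\eta>0$, depending only on $F$, such that $\rho_R\ge\eta S(z)$.*

### 3.2 Main Result: One Agent

Suppose $S(z)>0$, and let $z^\perp=\{w:S(w,z)=0\}$. Then $p=1$ if and only if $S(w)\le0$ for all $w\in z^\perp$. Measure asymmetry by
$$\theta=\sup\left\{\frac{J(w,z)}{S(z)}:\ w\in z^\perp,\ -S(z)\le S(w)\le0\right\}\in[0,\infty].$$

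**Theorem 1.** *If $S(z)\le0$, then $\rho_N=\rho_R=0$. If $S(z)>0$, the following hold.*

*(i) If $J=0$, then $\rho_N=\rho_R=S(z)/2$.*

*(ii) If $p=1$, then*
$$\tfrac14(1-\theta^2)^+S(z)\ \le\ \rho_N\ \le\ \rho_R\ \le\ \tfrac12(1-\theta)^+S(z).$$
*When $d=2$, both rents equal the upper bound.*

*(iii) If $p\ge2$ and $J\ne0$, then $\rho_N=0$. If also $S$ has a negative eigenvalue and $Jz\ne0$, then $\rho_R=0$, and menus with three plans suffice. If instead $S$ is positive definite, then $\rho_R>0$.*

*In particular, $\rho_N>0$ if and only if $S(z)>0$ and either $F$ is symmetric, or $p=1$ and $\theta<1$.*

The bounds in (ii) vanish together and differ by at most a factor of two. For almost every $F$ with $d\ge2$, and any fixed $z\neq0$, the matrix $S$ is nonsingular and $Jz\ne0$. The theorem then also determines whether $\rho_R$ is positive.

Case (ii) describes feedback that is effectively one-dimensional. For $x=\lambda z+w$ with $w\in z^\perp$,
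$$F(x,x)F(z,z)-F(x,z)F(z,x)=S(w)S(z)+J(w,z)^2.$$
Hence $p=1$ and $\theta\le1$ hold together exactly when $F(x,x)F(z,z)\le F(x,z)F(z,x)$ for all $x$. In words, the cross-feedback between $z$ and any other direction must be at least as strong as their own feedback.

When $d=2$ and $F$ is asymmetric, the criterion is especially simple. The Nash rent is positive if and only if $S(z)>0$ and $\det F<0$, in which case $\theta^2=1-\det F/\det S$.

**Multi-market competition (revisited).** In Li's one-market example, $F=1/2$, and part (i) returns the rent $(a^*-a_0)^2/4$ implied by Li's transfers. With two unrelated markets of this kind, the rents add up. Yet any small asymmetric cross-market effect gives $p=2$ and $J\neq0$. A single contract covering both markets then has a Nash rent of zero.

### 3.3 Many Agents

Now let there be $n\ge2$ agents. Agent $i$ chooses $a_i\in\mathbb R^{d_i}$, receives his own public bilateral contract, and has utility
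$$f_i(a_i)+a_i^\top\Big(\sum_{j\ne i}G_{ij}a_j+B_ir\Big)+g_i(a_{-i},r).$$
In the outsider's utility, $Ca$ becomes $\sum_jC_ja_j$. Put $G_{ii}=0$ and $F_{ij}=G_{ij}+B_iD^{-1}C_j$. As in (1), a plan $(x_i,\tau_i)$ gives agent $i$ the relative payoff
$$\sum_jF_{ij}(x_i,\mu_j)-\tau_i.$$
Without an outsider, $F_{ii}=0$, and the contracting problem is that of Segal (2003).

Rents are now summed over agents. Fix displacements $z_i\ne0$ of the outside options from the target. "Almost every game" refers to Lebesgue measure on the blocks $F_{ij}$, with the diagonal blocks fixed at zero when there is no outsider.

**Theorem 2.**

*(i) Without an outsider, if $d_i\ge n$ for some $i$, then $\rho_N=0$ in almost every game.*

*(ii) With an outsider, $\rho_N=0$ in almost every game in which the symmetric part of some $F_{ii}$ has more than $n$ positive eigenvalues.*

*(iii) Without an outsider, if $d_i\ge4(n-i)-2$ for all $i<n$, then $\rho_R=0$ in almost every game, with at most three plans per agent. If instead $d_i\le n-2$ for all $i$, then $\rho_R>0$ on a nonempty open set of games.*

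In part (i), the other agents may all have scalar actions. The agent with many dimensions has a direction that does not affect his own exposure to their plans but does affect their incentives. The principal ties his use of this direction to the deviations he expects from them, and chooses the link so that no deviation is self-fulfilling.

Games whose cross-effects are all strictly positive form an open set, so the theorem applies to almost all of them. With two agents, a second action dimension for one of them generically eliminates the rent, even under rationalizability.

## 4 Optimal Outcome

Return to one agent, and restrict attention to pure targets, as Li does in the second step. Without a concern for robustness, target $a$ is worth
$$U^0(a)=u_P(a,r(a))+u_A(a,r(a))-u_A(a_0,r(a)).$$
Under unique implementation it is worth $U^*(a)=U^0(a)-\rho_N$, with the rent evaluated at $z=a_0-a$. Theorem 1 immediately gives the following.

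**Proposition 1.** *If $J=0$, then $U^*(a)=U^0(a)-\frac12S(a_0-a)^+$. If $p\ge2$ and $J\ne0$, then $U^*=U^0$, so the robustly optimal targets are exactly the non-robust ones.*

For example, let $a_0=0$, $U^0(a)=v^\top a-\frac12\|a\|^2$, and
$$F=\begin{pmatrix}1&\kappa\\0&1\end{pmatrix}.$$
At $\kappa=0$, the principal induces $v/2$ and earns $\|v\|^2/4$. For every $0<|\kappa|<2$, she induces $v$ and earns twice as much.

Li shows that strategic rents attenuate the agent's incentives and can make the principal prefer private contracting. Neither effect arises when $p\ge2$ and $J\ne0$. Public contracts then approach $\sup U^0$, which the participation constraint makes an upper bound on her payoff from any pure outcome.

## 5 Discussion

**Smooth payoffs.** Drop Assumption 1. Let the outsider choose from a compact convex set, and let $u_A$ and $u_O$ be twice continuously differentiable. Assume that $u_O$ has a negative definite Hessian in $r$ and that $r^*$ is interior. Let $r'$ be the Jacobian of the outsider's best reply at $a^*$, and put $F=\partial^2_{ar}u_A(a^*,r^*)\,r'$. Write $\rho_N(\delta)$ and $\rho_R(\delta)$ for the rents when the outside option is $a^*+\delta z$.

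**Proposition 2.** *Every upper bound that Theorem 1 gives for $\rho_N$ also bounds $\limsup_{\delta\downarrow0}\rho_N(\delta)/\delta^2$. The same holds for $\rho_R$.*

Whenever Theorem 1 gives a zero rent, the rent in the smooth game is therefore $o(\delta^2)$. A self-reinforcing scalar action has a rent of order $\delta^2$.

**Feasible actions.** The lower bounds hold for any set of feasible actions. The upper bounds need the constructed plans to be feasible, which they are when the target is interior and the outside option is close enough to it. I do not treat Li's full-access variant, in which every action remains available without a contract.

**Open questions.** I have not found the exact rent in Theorem 1(ii) for $d\ge3$, or the exact value of $\rho_R$ when $S$ is positive definite. Theorem 1(iii) leaves the sign of $\rho_R$ open in some nongeneric cases. I also do not know the smallest dimension for which Theorem 2(i) holds.

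## Appendix A

### A.1 Proof of Claim 1

The set $L=\{(x,\tau)\in\hat N:\ell(x)\ge\lambda\}$ is nonempty, compact and convex. By Kakutani's theorem, some $(x,\tau)\in L$ maximizes $F(x',x)-\tau'$ over $(x',\tau')\in L$.

If $\ell(x)>\lambda$, this point is a local maximizer of a linear function on $\hat N$, and hence a global one. It is then the mean of an equilibrium with $x\ne0$, contradicting implementation. So $\ell(x)=\lambda$. Comparison with $(y,\sigma)\in L$ gives the stated inequality. ∎

### A.2 Proof of Claim 2

Suppose $N$ implements the target, and let $(x,\tau)$ maximize $S(x)/2-\tau$ over $\hat N$. Since $F=S$, the first-order condition says that $(x,\tau)$ maximizes $F(x',x)-\tau'$ over $\hat N$. It is thus the mean of an equilibrium and equals $(0,0)$. Comparison with the null plan gives $S(z)/2-\tau_0\le0$. ∎

### A.3 Proof of Claim 3

Offer the plans $(x_j,\sigma_j)$, where $\sigma_0=0$ and
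$$\sigma_j=\sigma_{j-1}+\max_{l\le j}F(x_j-x_{j-1},x_l)+\varepsilon.$$
For every $\mu\in\operatorname{conv}\{x_0,\dots,x_j\}$, plan $j-1$ beats plan $j$ by at least $\varepsilon$. Plans $m,m-1,\dots,1$ are therefore deleted in turn. The rent is $\sigma_m$. Let $\varepsilon\to0$. ∎

### A.4 Proof of Claim 4

A plane on which $S$ is positive definite meets $z^\perp$ in a nonzero vector $w$. Then $S$ is positive definite on $\operatorname{span}\{z,w\}$. Since $J\ne0$, there are pairs $(z',w')$ arbitrarily close to $(z,w)$ with $J(z',w')\ne0$. For close pairs, $S$ is positive definite on $P=\operatorname{span}\{z',w'\}$, and the sets
$$K=\{x\in P:S(x)\le S(z')\}$$
are uniformly bounded.

Offer each $x\in K$ at surcharge $\varepsilon S(x)/2$. Payoff (1) is strictly concave on the convex set $K$, so every equilibrium is pure. The target is an equilibrium.

Suppose $x\ne0$ were another. Choose $v\in P$ with $S(v,x)=0$ and $S(v)=S(x)$. The curve $x\cos\varphi+v\sin\varphi$ lies in $K$ and has constant surcharge. Against $\mu=x$, the derivative of the agent's payoff along it at $\varphi=0$ is $F(v,x)=J(v,x)$. This is nonzero, because $v,x$ form a basis of $P$ and $J$ does not vanish on $P$. So $x$ is not a best reply to itself.

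Finally, add the null plan with
$$\tau_0=\varepsilon S(z')/2+\varepsilon+\max_{\mu\in\operatorname{conv}(K\cup\{z\})}F(z-z',\mu).$$
For every feasible $\mu$, it is worse than the plan offering $z'$ by at least $\varepsilon$. Adding it leaves the equilibrium set unchanged. As $\varepsilon\to0$ and $(z',w')\to(z,w)$, we have $\tau_0\to0$. ∎

### A.5 Proof of Claim 5

Use the norm $\|x\|=\sqrt{S(x)}$. The case $z=0$ is trivial. Scaling displacements by $s$ and surcharges by $s^2$ preserves best replies, so assume $\|z\|=1$.

Let $L\ge1$ be the maximum of $|F(x,y)|$ over unit vectors, and put $q=4L$. Call two unit vectors *close* if their distance is at most $1/(2L)$. Let $m<\infty$ be the largest size of a set of unit vectors no two of which are close. Put $\eta=q^{-2m}$.

Suppose $N$ implements the target rationalizably with $\tau_0\le\eta$. Define the increasing compact sets
$$Z_j=\{(x,\tau)\in N:\ \|x\|\ge q^{-j},\ \tau\le\eta q^j\|x\|\}.$$
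The null plan belongs to $Z_0$. The *direction* of a plan in $Z_j$ is $x/\|x\|$.

*Step 1. If a unit vector $e$ is close to a direction of $Z_j$, every best reply to $\mu=4\eta q^je$ lies in $Z_{j+1}$.*

Let $(x,\tau)\in Z_j$ have a direction close to $e$. Then $F(x,e)\ge\|x\|/2$, so this plan earns at least $\eta q^j\|x\|$ against $\mu$. A best reply $(x',\tau')$ therefore satisfies
$$\eta q^j\|x\|+\tau'\le F(x',\mu)\le\eta q^{j+1}\|x'\|.$$
Since $\tau'\ge0$, this gives both $\|x'\|\ge q^{-j-1}$ and $\tau'\le\eta q^{j+1}\|x'\|$.

*Step 2. For some $j<m$, every direction of $Z_{j+1}$ is close to a direction of $Z_j$.*

Otherwise, choose a violating direction for each $j=0,\dots,m-1$. Together with $z$, these are $m+1$ unit vectors no two of which are close, a contradiction.

*Step 3. For this $j$, every round $X_l$ meets $Z_{j+1}$.*

This is true of $X_0$. Suppose $(x,\tau)\in X_l\cap Z_{j+1}$. Then $\|x\|\ge q^{-j-1}\ge4\eta q^j$. The target also lies in $X_l$, so $\mu=4\eta q^jx/\|x\|$ is an admissible expectation. Its best replies belong to $X_{l+1}$ by definition, and to $Z_{j+1}$ by Steps 1 and 2.

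By compactness, some plan in $Z_{j+1}$ survives all rounds. It is not the target, a contradiction. ∎

### A.6 Proof of Theorem 1

If $S(z)\le0$, the chain $(0,z)$ costs zero in Claim 3. Assume from now on that $S(z)>0$.

**Upper bound.** I first show, for every $p$, that
$$\rho_R\le\tfrac12(1-\theta)^+S(z).\tag{2}$$
The chain $x_j=jz/m$ costs $\frac{m+1}{2m}S(z)$. Thus $\rho_R\le S(z)/2$, which proves (2) when $\theta=0$. Otherwise, take any $w\in z^\perp$ with $-S(z)\le S(w)\le0$ and $J(w,z)>0$.

If $S(w)=0$, put $b=wS(z)/J(w,z)$. Then
$$F(b,b)=0,\qquad F(z-b,b)=-S(z),\qquad F(z-b,z)=0.$$
The chain $(0,b,z)$ costs zero.

If $S(w)<0$, scale $w$ up until $S(w)=-S(z)$. This does not lower $J(w,z)$. Put
$$b=(z+w)/2,\qquad b'=(z-w)/2.\tag{3}$$
Then $S(b)=S(b')=0$ and
$$F(b',z)=F(b',b)=\tfrac12[S(z)-J(w,z)].$$
The chain $(0,b,z)$ costs the positive part of this number. Taking the supremum of $J(w,z)$ proves (2). When $\theta>0$, only three plans were used.

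**Part (i).** Combine $\rho_R\le S(z)/2$ with Claim 2.

**Part (ii), lower bound.** Assume $\theta<1$, as there is otherwise nothing to prove. Every $w\in z^\perp$ has $S(w)\le0$. By scaling $w$ in the definition of $\theta$,
$$J(w,z)\le\theta\sqrt{-S(w)S(z)}\le-S(w)+\theta^2S(z)/4.$$
This includes the case $S(w)=0$, where finiteness of $\theta$ forces $J(w,z)=0$.

Let $N$ implement the target. Apply Claim 1 to the null plan, with $\ell=S(\cdot,z)$ and $\lambda=S(z)/2$. It yields $x=z/2+w$ with $w\in z^\perp$ and
$$\tau_0\ge F(z-x,x)=\tfrac14S(z)-J(w,z)-S(w)\ge\tfrac14(1-\theta^2)S(z).$$

**Part (ii), $d=2$.** If $\theta\ge1$, use (2). If $\theta=0$, then $J(\cdot,z)$ vanishes on the line $z^\perp$, so $J=0$ and part (i) applies.

Let $0<\theta<1$. There is then $w\in z^\perp$ with $S(w)=-S(z)$ and $J(w,z)=\theta S(z)$. In the basis $(b,b')$ given by (3), we have $z=(1,1)$ and
$$F(x,y)=\gamma x_1y_2+\beta x_2y_1,\qquad \beta=\tfrac12(1-\theta)S(z),\quad \gamma=\tfrac12(1+\theta)S(z).$$

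Let $N$ implement the target. Call $\kappa$ *valid* if $\tau\ge\kappa x_1x_2$ for all $(x,\tau)\in\hat N$ with $x_1,x_2>0$. Zero is valid. Suppose $\kappa\in[0,\beta)$ is valid, and take $(y,\sigma)\in\hat N$ with $y_1,y_2>0$. Put
$$\Delta=\beta+\gamma-\kappa>\gamma,\qquad \xi=(\gamma y_1,\beta y_2)/\Delta.$$
Since $0<\xi_i<y_i$, Claim 1 gives $(x,\tau)\in\hat N$ with $x_1+x_2=\xi_1+\xi_2$ and $\sigma\ge\tau+F(y-x,x)$.

On this line, either both coordinates of $x$ are positive or $x_1x_2\le0$. In both cases $\tau\ge\kappa x_1x_2$. Also $(x_1-\xi_1)(x_2-\xi_2)\le0$ on the line. Hence
$$\sigma\ge\kappa x_1x_2+F(y-x,x)=\frac{\beta\gamma}{\Delta}y_1y_2-\Delta(x_1-\xi_1)(x_2-\xi_2)\ge\frac{\beta\gamma}{\Delta}y_1y_2.$$
So $\beta\gamma/(\beta+\gamma-\kappa)$ is valid, and it lies in $(\kappa,\beta)$. Iterating from zero gives an increasing sequence of valid numbers. Its limit is $\beta$, the only fixed point in $[0,\beta]$. Therefore $\tau_0\ge\beta$, which matches (2).

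**Part (iii).** Claim 4 gives $\rho_N=0$, and Claim 5 covers positive definite $S$.

Suppose that $S$ has a negative eigenvalue and $Jz\ne0$. Since $p\ge2$, the form $S$ takes both signs on $z^\perp$. Its null vectors span $z^\perp$. Indeed, if $S(w)\ne0$, choose $v\in z^\perp$ with $S(v)$ of the opposite sign. Then $S(w+sv)=0$ has a positive and a negative root $s$, so $w$ is a convex combination of null vectors.

The functional $J(\cdot,z)$ is nonzero and vanishes at $z$, so it is nonzero on $z^\perp$. Hence some $w\in z^\perp$ has $S(w)=0$ and $J(w,z)>0$. Thus $\theta=\infty$, and (2) gives $\rho_R=0$ with three plans.

Parts (i)–(iii) cover every case with $S(z)>0$, which proves the final statement. ∎

## Appendix B

**Lemma 1.** *Let the square matrix $W$ have positive leading principal minors. There are numbers $R_j\ge1$ such that $\xi=0$ is the only point of $\prod_j[-R_j,R_j]$ at which, for every $j$, either*
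$$(W\xi)_j=0,\qquad\text{or}\qquad|\xi_j|=R_j\ \text{ and }\ \xi_j(W\xi)_j<0.\tag{4}$$

*Proof.* Write $W=LU$, where $L$ is unit lower triangular and $U$ is upper triangular with positive diagonal. Starting from the last index, choose $R_j\ge1$ with $U_{jj}R_j>\sum_{l>j}|U_{jl}|R_l$.

Let $\xi$ satisfy (4), and suppose $(W\xi)_l=0$ for all $l<j$. Then $(W\xi)_j=(U\xi)_j$. If $|\xi_j|=R_j$, this number has the sign of $\xi_j$. The second alternative in (4) is therefore impossible, and $(W\xi)_j=0$. By induction $W\xi=0$, so $\xi=0$. ∎

For a square matrix $H$ and a vector $u$, let $\Delta_j(H,u)$ be the determinant of the leading $j\times j$ block of $H$ with its last column replaced by $(u_1,\dots,u_j)^\top$.

**Lemma 2.** *If $\Delta_j(H,u)\ne0$ for every $j$, there is a vector $\pi$ such that $-(H+u\pi^\top)$ has positive leading principal minors.*

*Proof.* The $j$th minor depends only on $\pi_1,\dots,\pi_j$. It is affine in $\pi_j$, and column operations show that its slope is $(-1)^j\Delta_j(H,u)$. Choose the $\pi_j$ in order. ∎

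### B.1 Proof of Theorem 2

**Part (i).** Relabel so that $d_1\ge n$. For $j,l\in\{2,\dots,n\}$, let $A$ have columns $F_{1j}z_j$, let $E$ have columns $F_{j1}^\top z_j$, and put $H_{jl}=F_{jl}(z_j,z_l)$.

Let $w$ be the vector of signed maximal minors of the first $n$ rows of $A$, padded with zeros. Then $A^\top w=0$, and $w\ne0$ implies that $A$ has rank $n-1$. Put $u=E^\top w$.

Each $\Delta_j(H,u)$ is a polynomial in the blocks, and none is identically zero. To see this, note that $A$, $E$ and the off-diagonal entries of $H$ can be chosen independently. Choose them so that $u$ is the first unit vector and $H$ has ones on its subdiagonal and zeros elsewhere. Then every $\Delta_j$ equals $\pm1$. Hence all the $\Delta_j(H,u)$ are nonzero in almost every game. Fix such a game; in particular, $w\neq0$.

Choose $\Sigma_0$ with $A^\top\Sigma_0=I$, and put $H_\varepsilon=H+E^\top\Sigma_0/\varepsilon$. Each $\Delta_j(H_\varepsilon,u)$ is a polynomial in $1/\varepsilon$ with nonzero constant term. All are therefore nonzero for small $\varepsilon>0$. By Lemma 2 and continuity, there are $\pi$ and $\varepsilon'\in(0,\varepsilon)$ such that
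$$W=\varepsilon'I-H_\varepsilon-u\pi^\top$$
has positive leading principal minors. Take the $R_j$ from Lemma 1, and put $\Sigma=\Sigma_0+\varepsilon w\pi^\top$, so that $A^\top\Sigma=I$.

Offer agent $j\ge2$ the plans $(\xi_jz_j,\varepsilon'\xi_j^2/2)$ with $|\xi_j|\le R_j$. These include his null plan, at $\xi_j=1$.

Offer agent 1 the plans $(\Sigma y,\varepsilon\|y\|^2/2)$, where $y$ ranges over a Euclidean ball centered at zero. Make the ball large enough to contain $A^\top z_1$ and $\xi/\varepsilon$ for all $\xi\in\prod_j[-R_j,R_j]$. Give his null plan the surcharge $\varepsilon\|A^\top z_1\|^2/2+\varepsilon$.

If the other agents' mean choices are $\xi$, agent 1 earns $y^\top\xi-\varepsilon\|y\|^2/2$ from plan $y$. His null plan is strictly dominated by $y=A^\top z_1$, and his unique best reply is $y=\xi/\varepsilon$.

Every other agent has a strictly concave payoff and so plays a pure strategy. In equilibrium, agent $j$'s marginal payoff is
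$$\big(H\xi+E^\top\Sigma\xi/\varepsilon\big)_j-\varepsilon'\xi_j=-(W\xi)_j.$$
The optimality conditions are exactly (4), so the target is the unique equilibrium. The total rent is at most $\varepsilon(\|A^\top z_1\|^2/2+n)$. Let $\varepsilon\to0$.

**Part (ii).** Relabel so that the condition holds for agent 1. Define $A$, $E$ and $H$ as above, but with $j,l\in\{1,\dots,n\}$.

In almost every game, $A$ has rank $n$ and each linear functional $w\mapsto\Delta_j(H,E^\top w)$ is nonzero on $\ker A^\top$. To check this, evaluate the functionals at the vector of signed maximal minors of the first $n+1$ rows of $A$. The results are polynomials in the blocks. Use coordinates in which each $z_j$ is the first unit vector. We may choose the blocks so that $A$ consists of the first $n$ unit vectors, $H=I$, and row $n+1$ of $E$ consists of ones. Every polynomial then equals $\pm1$, so none is identically zero.

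Fix such a game. The subspace $\ker A^\top$ has codimension $n$, so it contains a vector $w$ with $F_{11}(w,w)>0$. Perturb $w$ within this subspace so that all the $\Delta_j(H,E^\top w)$ are nonzero. Take $\pi$ from Lemma 2 with $u=E^\top w$, and choose $\zeta$ with $A^\top\zeta=\pi$. For small $s>0$, put
$$v=w+s\zeta,\qquad\kappa=s+F_{11}(v,v)>0.$$

Offer agent $j\ge2$ the plans $(\xi_jz_j,\varepsilon\xi_j^2/2)$. Offer agent 1 the plans
$$\big(\xi_0v+\xi_1z_1,\ \kappa\xi_0^2/2+\varepsilon\xi_1^2/2\big).$$
Here $|\xi_j|\le R_j$ for $j=0,\dots,n$, with the $R_j$ chosen below. Payoffs are strictly concave in these parameters, so equilibria are pure. The vector of marginal payoffs is $-W\xi$, where
$$W=\begin{pmatrix}s&-s\pi^\top\\-E^\top v&\varepsilon I-H\end{pmatrix}.$$
The leading principal minors of $W$ are $s$, and $s$ times those of $\varepsilon I-H-E^\top v\,\pi^\top$. All are positive when $s$ and $\varepsilon$ are small. With the $R_j$ from Lemma 1, the target is the unique equilibrium. Each null plan is offered at surcharge $\varepsilon/2$. Let $\varepsilon\to0$.

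**Part (iii), zero rent.** Put $b_n=z_n$, and write $Y_j=\operatorname{span}\{z_j,b_j\}$. For $i=n-1,\dots,1$, choose the least-norm $b_i$ such that
$$F_{ij}(b_i,y)=F_{ij}(z_i,y)\quad\text{and}\quad F_{ji}(y,b_i)=0\qquad\text{for all }j>i,\ y\in Y_j.\tag{5}$$
Taking bases of the $Y_j$ gives at most $4(n-i)-2\le d_i$ linear equations. These $Y_j$ depend only on blocks among agents after $i$. Given those blocks, the coefficient vectors are linearly independent for almost every $(F_{ij},F_{ji})_{j>i}$. By Fubini's theorem, all the $b_i$ exist in almost every game.

Offer agent $i<n$ the plans $(0,0)$, $(b_i,\varepsilon)$ and $(z_i,2\varepsilon)$. Offer agent $n$ the plans $(0,0)$ and $(z_n,\varepsilon)$.

First proceed through $i=1,\dots,n-1$. Once the earlier agents' null plans are deleted, (5) shows that those agents do not affect agent $i$'s ranking of his plans. It also shows that his bait strictly dominates his null plan.

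Then proceed through $i=n,\dots,1$. Later agents choose the target and earlier agents have no effect, so the target strictly dominates $b_i$. Only the target survives, and the rent is at most $2n\varepsilon$.

**Part (iii), positive rent.** Since $n-1\ge d_i+1$, there is a nonempty open set of games in which, for every $i$, the origin is interior to $\operatorname{conv}\{F_{ij}z_j:j\ne i\}$. Fix such a game. There is $0<\delta<\min_i\|z_i\|$ with the following property: whenever $\|y_j-z_j\|\le\delta$ for all $j$, each set $\operatorname{conv}\{F_{ij}y_j:j\ne i\}$ contains the closed ball of radius $\delta$ around zero.

Suppose the target is an equilibrium and every null surcharge is below $\delta^2$. I claim that, in every round, the convex hull of agent $i$'s surviving displacements contains a point within $\delta$ of $z_i$. This holds initially.

If it holds in one round, then, because the target also survives, every vector of norm $\delta$ equals $\sum_jF_{ij}\mu_j$ for some admissible expectations of agent $i$. If it failed for agent $i$ in the next round, separation would give such a vector $u$ with $u^\top(z_i-x)>\delta^2$ for every displacement $x$ that survives that round. Against these expectations, the null plan would strictly beat all the survivors. This is impossible, because a best reply survives.

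Every round thus retains a displacement of norm at least $\|z_i\|-\delta$. By compactness, one survives all rounds. Hence $\rho_R\ge\delta^2$. ∎

### B.2 Proof of Proposition 2

Every upper bound in Theorem 1 is approached by menus from Claim 3 or Claim 4. Fix one such menu, including its $\varepsilon>0$. For each of its plans $(x,\tau)$, offer the action $a^*+\delta x$ at surcharge $\delta^2\tau$. The resulting rent is $\delta^2\tau_0$.

As $\delta\to0$, the outsider's best reply converges to $r^*$, uniformly over the agent's strategies. Expanding his first-order condition gives
$$r=r^*+\delta r'\mu+o(\delta),$$
again uniformly, where $\mu$ is the mean of $x$. Relative to the target, a plan with action $a=a^*+\delta x$ then earns
$$u_A(a,r)-u_A(a,r^*)-u_A(a^*,r)+u_A(a^*,r^*)-\delta^2\tau=\delta^2[F(x,\mu)-\tau+o(1)].$$
Every comparison that holds with margin $\varepsilon$ therefore persists for small $\delta$. This covers all deletions in Claim 3, and the deletion of the null plan in Claim 4.

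It remains to treat the disk $K$. After division by $\delta^2$, the agent's payoff has Hessian
$$\partial^2_{aa}u_A(a,r)-\partial^2_{aa}u_A(a,r^*)-\varepsilon S$$
in $x$. This converges uniformly to $-\varepsilon S$, which is negative definite on $P$. So equilibria are pure for small $\delta$, and the target is one of them.

For a pure $x\ne0$, differentiability of the best reply gives $r-r^*=\delta r'x+o(\delta\|x\|)$. The derivative of the scaled payoff along the curve in Appendix A.4 is thus
$$J(v,x)+o(1)S(x),$$
uniformly in $x\in K\setminus\{0\}$. On $P$, the ratio $|J(v,x)|/S(x)$ is a positive constant, because $v$ and $x$ are $S$-orthogonal and of equal length. For small $\delta$, no $x\ne0$ is an equilibrium.

The fixed menu therefore works for all small $\delta$. Taking the infimum of $\tau_0$ over these menus completes the proof. ∎
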